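\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{\bf Beyond spikes in cosmic crystallography: the topological
signature determines compact flat universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the inverse problem for the expected pair separations histogram
(EPSH) of a compact flat universe. For a full sky survey of any depth $R$,
we prove that the EPSH determines the length, the rotation angle, and the
distance from the observer to the axis or mirror, of every isometry that
contributes to it. We deduce that two compact flat 3-manifolds with the same
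EPSH are isometric, provided $R$ exceeds twice the outradius of each
observer's Dirichlet domain. This holds for all ten topological classes, all
shapes and all positions of the observers. An explicit family of examples
shows that the factor two cannot be lowered.
\end{abstract}

\section{Introduction}

Cosmic crystallography, introduced by Lehoucq, Lachi\`eze-Rey and Luminet
\cite{LLL}, seeks the topology of space in the histogram of separations
between cosmic sources. Gomero et al.\ \cite{SpikesI} showed that only
Clifford translations leave spikes in the expected pair separations
histogram (EPSH). Flat manifolds with the same translations therefore have
the same spikes. Gomero, Rebou\c{c}as and Teixeira \cite{SpikesII} (see also
\cite{Signature}) then isolated the signature of the other isometries by
averaging simulated catalogs. In this way they told one manifold of class
$\G_6$ from the 3-torus that covers it.\footnote{We follow Wolf \cite{Wolf}:
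$\G_1,\dots,\G_6$ are the orientable and $\B_1,\dots,\B_4$ the
non-orientable classes of compact flat 3-manifolds.}

The direct problem was settled by Bernui and Teixeira \cite{BT}, who found
the exact contribution of each euclidean isometry. Later work turned to
other statistics of discrete sources \cite{ULL,FY} and to correlations of
the density field \cite{Compact}. To our knowledge the inverse problem has
remained open: does the EPSH determine the manifold? The contributions of
different isometries overlap, and the histogram retains no directions.

The closest known result concerns the Laplace spectrum. Schiemann
\cite{Sch} proved that it determines flat 3-tori. Rossetti and Conway
\cite{RC} (see also \cite{Isa}) proved that it determines all compact flat
3-manifolds, with one exceptional pair up to scale. These two manifolds, of
classes $\G_4$ and $\G_6$ \cite{DR}, also have congruent translation
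lattices. The proof in \cite{RC} uses the entire spectrum, whereas a survey
involves finitely many isometries and depends on the unknown position of the
observer.

In this paper we show that the EPSH determines the manifold without
exception, and we find the optimal constant in the depth that this requires.
After setting up the exact EPSH in Sec.~2, we prove in Sec.~3 that the
signature splits in only one way into contributions of isometries
(Theorem~1). In Sec.~4 we recover the manifold from these contributions when
the depth exceeds twice the outradius, and we show that no smaller factor
suffices (Theorem~2). Two longer calculations are given in the Appendices.

\section{Pair separations histograms}

Let $M=E^3/\Gamma$ be a complete flat manifold and $T\subset\Gamma$ the
subgroup of translations. The observed universe $\U$ is the open ball of
radius $R$ about the observer $o\in E^3$. The \emph{outradius} of the
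Dirichlet domain centered at $o$ is
\[
\mu=\sup_{x\in E^3}\operatorname{dist}(x,\Gamma o).
\]
Put $d_g=|go-o|$. We call $g\ne1$ \emph{visible} if $d_g<2R$, that is, if
the lens $\U\cap g^{-1}\U$ is not empty. Finitely many elements of $\Gamma$
are visible.

As in \cite{SpikesII}, objects are uniformly distributed in $M$, with mean
density $\lambda$, and the catalog lists all their images in $\U$. The
objects may form a Poisson process or, for compact $M$, be a fixed number of
independent points. By the EPSH we mean the measure $\Pi$ that assigns to
every interval $J$ the expected number of pairs of sources with squared
separation in $J$. Thus counts are averaged before any normalization, and
bins may be arbitrarily narrow.

The images of one object have constant mean density in $E^3$, and different
objects are independent. Counting separately the pairs that come from two
objects and from one object, we get exactly
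\begin{equation}\label{epsh}
\Pi(J)=\kappa\int_J\Phi^{sc}(s)\,ds+\frac{\lambda}{2}\,\sigma(J),
\qquad \sigma=\sum_{g\ \rm visible}\sigma_g ,
\end{equation}
where
\begin{equation}
\sigma_g(J)=\Vol\{x\in\U\cap g^{-1}\U:\ |gx-x|^2\in J\}.
\end{equation}
Here $\Phi^{sc}$ is the density of the squared distance between two
independent uniform points of $\U$, and $\kappa$ depends only on $\lambda$,
$R$ and $\Vol(M)$. We call $\sigma$ the \emph{topological signature}.

We always compare universes at the same $R$ and $\lambda$. Since $\sigma$
vanishes near $s=0$ and $\Phi^{sc}$ does not, $\Pi$ determines $\kappa$ and
hence $\sigma$. In the Poisson case $\kappa=(\lambda\Vol\U)^2/2$ is known in
advance, so normalizing $\Pi$ loses no information.

An isometry without fixed points is a translation, a screw motion or a glide
reflection (a glide, for short). Let $\ell>0$ be its length, i.e.\ its least
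displacement. In the last two cases let $\rho$ and $b$ be the distances from
$x$ and from $o$ to the axis or mirror. Then
\begin{equation}\label{disp}
s=|gx-x|^2=\ell^2+k^2\rho^2,\qquad d_g^2=\ell^2+k^2b^2 ,
\end{equation}
with $k=2\sin(\theta/2)$ for a screw motion of angle $\theta\in(0,\pi]$, and
$k=2$ for a glide.

The \emph{label} of $g$ is its type together with $\ell$, $(\ell,\theta,b)$
or $(\ell,b)$, respectively. Isometries with the same label are conjugate by
an isometry fixing $o$, so $\sigma_g$ depends only on the label. The
\emph{list} of the universe consists of the labels of its visible
isometries, with multiplicities.

A translation contributes an atom at $s=\ell^2$, which is its spike.
Otherwise $\sigma_g$ has a density $f_g$, found by slicing the lens as in
\cite{BT}:
\begin{equation}\label{dens}
f_g=\frac{S(\rho)}{2k^2}\quad\text{(screw motion)},\qquad
f_g=\frac{S(\rho)}{4\rho}\quad\text{(glide)}.
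\end{equation}
In the first formula $S(\rho)$ is the area, in cylindrical coordinates
$(\phi,z)$, of the section by the cylinder of radius $\rho$ about the axis.
In the second it is the area of the section by one plane at distance $\rho$
from the mirror. Throughout, $\rho$ and $s$ are related by (\ref{disp}).

We call a screw motion \emph{axial} if $b=0$. In that case
\begin{equation}\label{axial}
f_g=\frac{\pi}{k^2}\Big(\frac2k\sqrt{\ell^2+k^2R^2-s}-\ell\Big)
\quad\text{for }\ \ell^2<s<\ell^2+k^2\Big(R^2-\frac{\ell^2}{4}\Big),
\end{equation}
and $f_g=0$ elsewhere.

\section{Unique decomposition of the topological signature}

We shall continue $f_g$ analytically past the upper end $s_0$ of its
support. The continuation meets a logarithmic singularity, whose coefficient
is simple enough to identify $g$.

For a non-axial screw motion define
\begin{equation}\label{psi}
\psi(w,\rho)=\arccos\frac{w^2+\rho^2+b^2-R^2}{2\rho b},\qquad
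\delta=R^2-(\rho-b)^2 ,
\end{equation}
and, for $|R-b|<\rho<R+b$,
\begin{equation}\label{Pscrew}
P_g=\int_{-\sqrt\delta}^{\sqrt\delta}\psi(w,\rho)\,dw,\qquad
s_1=\ell^2+k^2(R+b)^2 .
\end{equation}
For a visible glide we have $b<R$, and we define
\begin{equation}\label{Pglide}
P_g=\frac{R^2-(\rho+b)^2}{\rho},\qquad s_1=\ell^2+4(R-b)^2 .
\end{equation}
The following lemma is proved in Appendix~A.

\begin{lemma}
Let $g$ be a visible glide or non-axial screw motion. Then $P_g$ is analytic
at $s_1$, and just below $s_0$
\[
f_g=U_g+\sqrt{s_0-s}\;V_g ,
\]
with $U_g$ and $V_g$ analytic at $s_0$.
\begin{itemize}
\item[(a)] If $g$ is a glide with $d_g^2\le4bR$, then $s_0=s_1$ and $U_g$ is
a nonzero multiple of $P_g$.
\item[(b)] In all other cases $U_g=0$ and $s_0<s_1$. The function $V_g$
continues analytically along $[s_0,s_1)$, and for some constant
$\kappa_g\ne0$ the difference
$\sqrt{s-s_0}\,V_g-\kappa_gP_g\log(s_1-s)$ is analytic at $s_1$.
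\end{itemize}
\end{lemma}

We use repeatedly the standard fact that square roots of distinct monic
squarefree polynomials, the polynomial $1$ included, are linearly
independent over the rational functions.

\begin{lemma}
The functions $P_g$ belonging to distinct labels with a common value of
$s_1$ are linearly independent near $s_1$.
\end{lemma}

\begin{proof}
Suppose $\sum c_gP_g=0$, and apply the Abel transform
\[
\widehat P(s)=\int_s^{s_1}\frac{P(s')}{\sqrt{s'-s}}\,ds' .
\]
For a glide, direct integration gives
\[
\widehat P_g=\big(4R^2-4b^2-2\rho^2\big)\operatorname{arcosh}\frac{R-b}{\rho}
-(2R+6b)\sqrt{(R-b)^2-\rho^2}.
\]
Since $\rho^2$ is affine in $s$, the second derivative $\widehat P_g''(s)$
is a rational function times $\sqrt{s_1-s}$.

For a screw motion, $P_g$ is the density of $\rho^2$ under the volume
measure of the ball $\U$. Hence
$\widehat P_g=k\int_\U(\rho(x)^2-\rho^2)_+^{-1/2}dx$. Now
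$\pi^{-1}(\rho(x)^2-\rho^2)_+^{-1/2}$ is the density, at $\rho$, of the
component of $x$ along a uniformly random direction normal to the axis. The
integral is therefore $\pi$ times the mean area of the sections of $\U$ by
planes parallel to the axis at distance $\rho$. That is,
\[
\widehat P_g=\frac{\pi k}{2}\,I,\qquad
I=\int_{-\omega_0}^{\omega_0}\big[R^2-(\rho-b\cos\omega)^2\big]d\omega,
\qquad\cos\omega_0=\frac{\rho-R}{b}.
\]
Differentiating with respect to $\rho^2$ we find
\[
\frac{dI}{d(\rho^2)}=-2\omega_0+\frac{2b\sin\omega_0}{\rho},\qquad
\frac{d^2I}{d(\rho^2)^2}=
\frac{\rho^2-R\rho+R^2-b^2}{\rho^3\sqrt{b^2-(\rho-R)^2}} .
\]
So, with $t=\sqrt{s-\ell^2}=k\rho$, the function $\widehat P_g''$ is a
nonzero rational function of $t$ times $\sqrt{(t-kR)^2-k^2b^2}$. All its
finite singularities lie on the real half-line $s\ge\ell^2$.

Suppose that some screw motion has $c_g\ne0$, and let $\ell$ be the least
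length among these. Continue the identity $\sum c_g\widehat P_g''=0$ through
the upper half-plane, once around $s=\ell^2$, and back. The glides and the
longer screw motions return unchanged, while in the other terms $t$ becomes
$-t$. Subtracting the two identities gives a nontrivial relation, over the
rational functions of $t$, among the square roots of
\[
(t-kR)^2-k^2b^2\qquad\text{and}\qquad(t+kR)^2-k^2b^2 .
\]
For distinct pairs $(k,b)$ with $k,b>0$ these polynomials are distinct and
squarefree, which is a contradiction.

Only glides remain. By (\ref{Pglide}) they have distinct lengths, because
they share $s_1$. Each $P_g$ is a constant plus a nonzero rational multiple
of $\sqrt{s-\ell^2}$, so their coefficients vanish too.
\end{proof}

\begin{theorem}
For every $R$, the measures $\sigma_g$ belonging to distinct visible labels
are linearly independent. Hence the EPSH of any flat universe, compact or
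not, determines its list.
\end{theorem}

\begin{proof}
Consider a finite relation $\sum c_g\sigma_g=0$ with all $c_g\ne0$. It
contains no translations, since they alone have atoms, and these lie at
distinct points.

Suppose that it contains glides or non-axial screw motions, and let $s_*$ be
the largest $s_0$ among them. Just below $s_*$ the only contributions come
from those with $s_0=s_*$ and from some functions (\ref{axial}), whose
branch points exceed $s_*$. The analytic part of the relation and the
coefficient of $\sqrt{s_*-s}$ vanish separately.

The analytic part involves the functions (\ref{axial}) and the glides of
Lemma~1(a). These glides have $s_1=s_*$, so their branch points $\ell^2$ are
distinct and less than $s_*$. By the independence of square roots, no such
glide occurs.

The other part is then a nonempty relation $\sum c_gV_g=0$ among isometries
as in Lemma~1(b). Continue it to the least of their values $s_1$. The
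coefficient of $\log(s_1-s)$ must vanish, so $\sum c_g\kappa_gP_g=0$, summed
over the terms with this $s_1$. This contradicts Lemma~2.

Thus the relation contains only axial screw motions. If $\ell$ is their
least length, only those of length $\ell$ contribute just above $s=\ell^2$.
They have distinct $k$, hence distinct branch points in (\ref{axial}), and
again we have a contradiction.
\end{proof}

\section{Recovering a compact flat universe}

The list records neither the directions of the isometries nor how they
compose. Nevertheless it determines the manifold.

\begin{theorem}
Let $M$ and $M'$ be compact flat 3-manifolds with arbitrary observers and
outradii $\mu$ and $\mu'$. If they have the same EPSH for one radius
\[
R>2\max(\mu,\mu'),
\]
then they are isometric. If $2$ is replaced by any smaller constant, they
need not even be homeomorphic.
\end{theorem}

By Theorem~1 the two lists agree. We use the standard descriptions of the
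ten classes \cite{Wolf,CR}. From now on an isometry and its inverse count as
one, as do a vector and its negative, and \emph{norm} means squared length.
Four observations will be needed.

\begin{description}
\item[(O1)] The elements with $d_g\le2\mu$ generate $\Gamma$, since they
include the face pairings of the Dirichlet domain. A product of two of them
has $d_g\le4\mu<2R$. So if $\Gamma/T\cong\Z_2\times\Z_2$, at least two
nontrivial cosets of $T$ contain an element with $d_g\le2\mu$, and all three
contain a visible element.
\item[(O2)] Every point of a line or plane lies within $\mu$ of the
orthogonal projection of $\Gamma o$ onto it.
\item[(O3)] Each half-turn screw motion or glide is an odd power of a
\emph{primitive} one with the same axis or mirror. Deleting powers in order
of increasing length, we obtain the list of the primitive ones. Lengths of
primitive lattice vectors are obtained likewise.
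\item[(O4)] If a lattice is an orthogonal sum $\Lambda\oplus c\Z$ with $c$
known, its norms below $4R^2$ determine those of $\Lambda$, by division of
theta series.
\end{description}

We also need some facts about a plane lattice $D$, whose covering radius we
write $\mu(D)$. It has an obtuse superbase \cite{CS}, i.e.\ generators with
$v_0+v_1+v_2=0$ for which $A=-v_1\cdot v_2$, $B=-v_0\cdot v_1$ and
$C=-v_0\cdot v_2$ are nonnegative. Then
\begin{equation}\label{selling}
|iv_1+jv_2|^2=A(i-j)^2+Bi^2+Cj^2 .
\end{equation}
After renumbering, any sublattice of index two is $H=2D\cup(v_0+2D)$. Part
(a) below is classical, and part (b) is a finite variant of Lemma~1 of
\cite{RC}.

\begin{lemma}
(a) The three shortest primitive vectors of $D$ have lengths at most
$2\mu(D)$, and these lengths determine $D$.
(b) The three shortest primitive vectors of $D$ outside $H$ have lengths
less than $4\mu(D)$, and these lengths determine the pair $(D,H)$.
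\end{lemma}

\begin{proof}
By (\ref{selling}), a primitive vector other than $v_0,v_1,v_2$ has norm at
least $A+B+C$. So the $v_i$ are three shortest ones, and each is shortest in
its class modulo $2D$. Therefore $|v_i|/2=\operatorname{dist}(v_i/2,D)\le\mu(D)$.
Their norms give $A,B,C$.

Outside $H$ the sum $i+j$ is odd. Taking $B\le C$, the three shortest
primitive vectors are $v_1$, $v_2$ and $2v_1+v_2$. Their norms $A+B$, $A+C$
and $A+4B+C$ give $A,B,C$. The last one equals
$2|v_0|^2+2|v_1|^2-|v_2|^2<16\mu(D)^2$.
\end{proof}

By (O1), the types and angles in the list assign $M$ and $M'$ to the same
one of the cases
\[
\G_1;\quad \G_3;\quad \G_4;\quad \G_5;\quad \G_2\text{ or }\G_6;\quad
\B_1\text{ or }\B_2;\quad \B_3\text{ or }\B_4 .
\]
The last two cases, in which there are glides without and with half-turns
respectively, are treated in Appendix~B.

\paragraph{Class $\G_1$.}
We use Schiemann's theorem in its effective form \cite{Sch}: two lattices of
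rank three are congruent if they have equally many vectors of each norm up
to $\frac72\lambda_3^2$. Here $\lambda_3$ is the least radius of a closed
ball about the origin that contains three independent vectors of the first
lattice. By (O1), $\lambda_3\le2\mu$. Hence
$\frac72\lambda_3^2\le14\mu^2<4R^2$, and the theorem applies.

\paragraph{Classes $\G_2$ to $\G_5$.}
Here $\Gamma$ is generated by a plane lattice $\Lambda$ and a screw motion
normal to it, of length $\ell$ and angle $2\pi/n$, with $n=2,3,4,6$. One has
$T=\Lambda\oplus n\ell\Z$. Some angle $2\pi j/n$ with $1\le j\le n/2$ occurs
in the list. The least length listed with this angle is $j\ell$, because
lengths on a given axis can be reduced modulo $n\ell$. So $\ell$ is known,
and by (O4) so are the norms of $\Lambda$ below $4R^2$.

The orbit of a point on the axis of the generator projects onto a translate
of $\Lambda$. Since $M$ has diameter at most $2\mu$, this gives
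$\mu(\Lambda)\le2\mu$. Lemma~3(a) now determines $\Lambda$, and hence $M$
within its class.

\paragraph{Class $\G_6$.}
Here $T=2p\Z\oplus2q\Z\oplus2r\Z$ with $p\le q\le r$, and these numbers
determine $M$. The primitive half-turns in the three cosets have lengths
$p$, $q$ and $r$. By (O1) all three lengths are listed, and $q\le2\mu$. The
translations of length $2p$ are therefore visible, and their number tells
how many of $p,q,r$ equal $p$. Together with the set $\{p,q,r\}$, this fixes
the triple.

A manifold of class $\G_2$ has only one primitive half-turn length, so it
could share the list only if $p=q=r$. In that case
$2p^3=\Vol(M)\le\frac{4\pi}{3}\mu^3$, whence $\mu>3p/4$ and $2R>3p$. By (O4)
and Lemma~3(a), the lattice $\Lambda$ of the $\G_2$ manifold would be square
of side $2p$. Its axes would form one square grid of side $p$, while those
of the $\G_6$ manifold form three such grids.

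A primitive half-turn with $b\le\sqrt2\,p$ has $d_g\le3p$ and is visible. A
closed disc of radius $\sqrt2\,p$ contains between 4 and 9 points of such a
grid. One list thus has at most 9 of these half-turns and the other at least
12, so the lists differ. With Appendix~B, this proves the first assertion of
Theorem~2.

\paragraph{Sharpness.}
Let $o$ be the origin, $\Lambda=2\Z\times2\Z\times\{0\}$, and
\begin{align*}
\alpha(x,y,z)&=(x+1,\,-y,\,2h-z),\\
\beta(x,y,z)&=(x+1,\,-y,\,-2h-z),\\
\beta'(x,y,z)&=(-x,\,y+1,\,-2h-z).
\end{align*}
Put $\Gamma=\langle\Lambda,\alpha,\beta\rangle$ and
$\Gamma'=\langle\Lambda,\alpha,\beta'\rangle$. Each group acts on the
coordinate $z$, with kernel $\Lambda$, as the dihedral group generated by
the reflections in $\pm h$. An element that reverses $z$ is conjugate to one
that shifts $x$ or $y$ by an odd integer, so both actions are free. The
quotients are of classes $\G_2$ and $\G_6$, and both have the fundamental
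domain $[-1,1]^2\times[-h,h]$. Their volumes are equal, and
$\mu,\mu'\le\sqrt{h^2+2}$.

Every element outside $\Lambda$, $\Lambda\alpha$ and $\Lambda\beta$ (or
$\Lambda\beta'$) changes the height of $o$ by at least $4h$. The exchange of
$x$ and $y$ fixes $o$ and conjugates $\Lambda\beta$ to $\Lambda\beta'$.
Hence the lists, and by (\ref{epsh}) the EPSH's, coincide for all $R\le2h$.
Since $2h/\sqrt{h^2+2}\to2$ as $h\to\infty$, the second assertion of
Theorem~2 follows. \qed

\medskip
At a greater depth, nothing need be assumed about the second manifold.

\begin{corollary}
Let $M$ be compact and $R>21\mu$. Then every complete flat 3-manifold $M'$
with the same EPSH is isometric to $M$.
\end{corollary}

\begin{proof}
The Cayley graph of $\Gamma/T$ for the generators of (O1) has at most six
vertices. So $T$ is generated by conjugates of translations that are
products of at most six generators, and $\lambda_3\le12\mu$. By Theorem~1
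and Schiemann's theorem, $T'$ is congruent to $T$. (If $T'$ had rank less
than three, adding arbitrarily long orthogonal generators would contradict
that theorem.) Thus $M'$ is compact, and $\mu'$ is at most the covering
radius of $T$. This is at most
$\frac{\sqrt3}{2}\lambda_3\le6\sqrt3\,\mu<R/2$, so Theorem~2 applies.
\end{proof}

\section{Final remarks}

We have shown that the spikes together with the non-translational signature
of \cite{SpikesII} form a complete invariant of compact flat universes, at a
finite depth. In particular the EPSH separates the pair of \cite{DR}, which
neither the spikes nor the Laplace spectrum can do. On the other hand, the
examples of Sec.~4 show that a survey may cover the whole of space and still
leave the topology undetermined by its EPSH.

These results concern the exact expected histogram. They give no bound on
the bin width or on the number of catalogs needed to tell two given models
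apart, and they do not remove the noise of a single catalog discussed in
\cite{SpikesII}. We have not tried to optimize the constant 21 in the
Corollary.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

In this Appendix we prove Lemma~1. Write $d=d_g$, and let
$a=\sqrt{R^2-d^2/4}$ be the radius of the rim of the lens.

\paragraph{Glides.}
Take the mirror $x=0$ and the centers of the two balls at
$\pm(b,\ell/2,0)$. The plane $x=\rho$ cuts the balls in discs of radii
$r_\pm$, whose centers lie at signed distances $e_\pm$ from a common chord
of length $2h$. Here
\[
r_\pm^2=R^2-(\rho\mp b)^2,\qquad e_\pm=\frac\ell2\pm\frac{2b\rho}{\ell},
\qquad h^2=r_\pm^2-e_\pm^2=a^2-\frac{d^2\rho^2}{\ell^2}.
\]
For $\rho<\rho_c=a\ell/d$ one has, as in \cite{BT},
\begin{equation}\label{Sglide}
S=\sum_\pm r_\pm^2\operatorname{arccot}(e_\pm/h)-\ell h ,
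\end{equation}
with $\operatorname{arccot}$ valued in $(0,\pi)$. Note that
$P_g=r_-^2/\rho$. The sign of $e_-(\rho_c)$ is that of
$\ell^2d^2-16a^2b^2=d^4-16b^2R^2$.

If $d^2<4bR$, the discs touch internally at $\rho_c$, and $S=\pi r_-^2$ for
$\rho_c<\rho<R-b$. If $d^2=4bR$, then $\rho_c=R-b$, and both $e_-$ and $h^2$
have simple zeros there. Since
$\operatorname{arccot}(e_-/h)=\pi/2-\arctan(e_-/h)$, the area $S$ is
$\frac\pi2r_-^2$ plus $h$ times an analytic function. This proves (a).

If $d^2>4bR$, the discs touch externally at $\rho_c<R-b$, and by convexity
the lens ends there. Near $\rho_c$ we have
$\operatorname{arccot}(e_\pm/h)=\arctan(h/e_\pm)$, so (\ref{Sglide}) is odd
in $h$ and $U_g=0$. Beyond $\rho_c$ put $h=i\zeta$. Then
\[
4\rho\sqrt{s-s_0}\;V_g=
\sum_\pm r_\pm^2\Big[\log(e_\pm+\zeta)-\tfrac12\log r_\pm^2\Big]-\ell\zeta .
\]
For $\rho_c<\rho<R-b$ we have $e_\pm^2=r_\pm^2+\zeta^2>0$, so $e_\pm$ stay
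positive and this expression is analytic. At $R-b$ its only singular term is
$-\frac12r_-^2\log r_-^2$, which is doubled when $b=0$. This proves (b) for
glides.

\paragraph{Non-axial screw motions.}
Put $\chi=\theta/2$. Take the $z$-axis as the axis of $g$, and the centers at
$(b\cos\chi,\pm b\sin\chi,\pm\ell/2)$. The closed lens lies in the closed
ball of radius $a$ about $(b\cos\chi,0,0)$, and meets its boundary only along
the rim. The rim is given, for $|u|\le1$, by
\[
x=b\cos\chi+au,\qquad (y,z)=\pm\frac ad\sqrt{1-u^2}\;(\ell,-kb).
\]
Hence the largest value of $\rho$ on the lens is $\rho_0=b\cos\chi+a$. It is
attained only at $u=1$ and, if $\theta=\pi$, at the symmetric point $u=-1$.

Near $u=1$ the rim meets the cylinder of radius $\rho$ at two points, of
heights $\pm z_0$, where
\begin{equation}\label{rim}
\rho^2=(b\cos\chi+au)^2+\frac{a^2\ell^2}{d^2}(1-u^2),\qquad
z_0^2=\frac{a^2k^2b^2}{d^2}(1-u^2).
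\end{equation}
Since $\ell<d$, the first expression has positive derivative for all $u>0$.
So (\ref{rim}) defines $z_0^2$ as an analytic function of $\rho$ near
$[\rho_0,\infty)$. It has a simple zero at $\rho_0$ and is negative beyond.

Near the extreme point the lens is
$\chi-\psi(\ell/2-z,\rho)<\phi<\psi(\ell/2+z,\rho)-\chi$, and
$\psi(\ell/2,\rho_0)=\chi$. Therefore, just below $\rho_0$, the density
$f_g$ is a positive constant times
\[
\int_{-z_0}^{z_0}\big[\psi(\ell/2+z,\rho)-\chi\big]dz .
\]
This is odd in $z_0$, so $U_g=0$. Beyond $\rho_0$ put $z_0=i\zeta$. Then
$\sqrt{s-s_0}\,V_g$ is the same constant times
\begin{equation}\label{F}
F(\rho)=\frac1i\int_{\ell/2-i\zeta}^{\ell/2+i\zeta}
\big[\psi(w,\rho)-\chi\big]dw .
\end{equation}

The principal branch of (\ref{psi}) is holomorphic unless the argument of
$\arccos$ is real and of modulus at least one. In the half-plane
$\operatorname{Re}w>0$ it is thus holomorphic off the real axis, and also
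across the real interval
\[
\max(0,\delta-4\rho b)<w^2<\delta .
\]
This interval contains $\ell/2$ when $\rho=\rho_0$, so $\delta(\rho_0)>0$ and
$\rho_0<R+b$. It varies continuously and is nonempty for
$\rho_0\le\rho<R+b$. By routing the path of (\ref{F}) through it, we
continue $F$ analytically over $(\rho_0,R+b)$.

For $\rho$ near $R+b$, deform the path to the polygon through
$\ell/2-i\zeta$, $-i\eta$, $i\eta$, $\ell/2+i\zeta$, with $\eta>0$ small and
fixed. The outer segments stay away from the branch points, and contribute
functions analytic at $R+b$. Up to a constant term, the middle segment
contributes
\[
\int_{-\eta}^{\eta}2\arcsin\sqrt{\frac{\delta+t^2}{4\rho b}}\;dt
=\sum_{j\ge1}a_j(\rho)\int_{-\eta}^{\eta}(\delta+t^2)^{j-1/2}dt ,
\]
where the $a_j$ come from the Taylor series of $\arcsin$.

Put $\gamma_j=4^{-j}\binom{2j}{j}$. The substitutions $t=\sqrt\delta\sinh\tau$
and $w=\sqrt\delta\sin\tau$ give
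\[
\int_{-\eta}^{\eta}(\delta+t^2)^{j-1/2}dt=-\gamma_j\delta^j\log\delta+E_j(\delta),
\qquad
\int_{-\sqrt\delta}^{\sqrt\delta}(\delta-w^2)^{j-1/2}dw=\pi\gamma_j\delta^j .
\]
Expanding $\cosh^{2j}\tau$ in exponentials shows that $E_j$ is analytic for
$|\delta|<\eta^2/2$ and is $O((3\eta)^{2j})$ there. For small $\eta$ we may
therefore sum over $j$. We find that $P_g=\pi\sum a_j\gamma_j\delta^j$ and
$F+\pi^{-1}P_g\log\delta$ are both analytic at $R+b$. Since $\delta$ has a
simple zero at $s_1$, the proof of Lemma~1 is complete.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

In this Appendix we prove the first assertion of Theorem~2 for
non-orientable manifolds.

\subsection*{Classes $\B_1$ and $\B_2$}

Following \cite{RC}, we describe such a manifold by a pair $(D,H)$ as in
Lemma~3 and a number $c$. The mirrors are horizontal and $c/2$ apart.
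\begin{itemize}
\item In $\B_1$ every mirror carries the glide vectors $D\setminus H$, and
$T=H\oplus c\Z$.
\item In $\B_2$ the mirrors carry alternately $v_1+2D$ and $v_2+2D$, and $T$
is generated by $2D\oplus2c\Z$ and $(v_0,c)$.
\end{itemize}
Let $o$ lie between consecutive mirrors, at distances $b_0\le b_1$ with
$b_0+b_1=c/2$. The orbit of $o$ stays at distance at least $b_1$ from the
second mirror, and projects into a translate of $D$. So
$\mu^2\ge b_1^2+\mu(D)^2$, and
\begin{equation}\label{range}
4R^2>16b_1^2+16\mu(D)^2\ge c^2+16\mu(D)^2 .
\end{equation}
In particular, glides of length up to $4\mu(D)$ on these two mirrors are
visible.

We distinguish four kinds of universe, $\B_i^{=}$ and $\B_i^{<}$ for
$i=1,2$, according as $b_0=b_1$ or $b_0<b_1$. If the kind is known, the
least listed distances give $b_0$ and $b_1$, and hence $c$. They also tell
how many mirrors lie at each of these distances. Lemma~3(b) then gives
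$(D,H)$. It remains to show that different kinds cannot share a list.

Consider the primitive glide lengths at distance $b_0$. They are those of
$D\setminus H$ for the kinds $\B_1^<$ and $\B_2^=$, and the same lengths
taken twice for $\B_1^=$. For $\B_2^<$ they are, after renumbering, those of
$D_1\setminus2D$, where $D_1=\langle v_1,2v_2\rangle$.

We use two further remarks. First, as observed in \cite{RC}, if
$|v_1|=|v_2|$ then the lengths of $D\setminus H$ are those of
$D_1\setminus2D$ taken twice. Second, if $b_0=b_1$ then the mirror distances
are the odd multiples of $b_0$, and each carries the same glide lengths. So
if $M$ has $b_0=b_1$ and $M'$ does not, then $b_1'=3b_0$ and $c'=2c$.

In the six comparisons below $M$ is of the first kind named and $M'$ of the
second. Every discrepancy that we find lies in the range (\ref{range}) of
$M$ or of $M'$.

\medskip\noindent(i) \emph{$\B_1^<$ and $\B_2^<$.} Here $c=c'$, and
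$H\cong2D'$ by Lemma~3(b). Delete the norms of $H\oplus2c\Z$ from those of
$T$ and $T'$. The least remaining norms are $c^2$ and $c^2+|v_0'|^2$, which
differ.

\medskip\noindent(ii) \emph{$\B_1^=$ and $\B_2^=$.} Here $c=c'$ and
$|v_1'|=|v_2'|$. The first remark and Lemma~3(b) give $H\cong2D'$, and we
conclude as in (i).

\medskip\noindent(iii) \emph{$\B_1^=$ and $\B_2^<$.} The class $v_1'+2D'$
must have two shortest vectors. By (\ref{selling}) this forces $C'=0$, so
$|v_2'|<|v_1'|$. The shortest listed glide of $M'$ then does not occur at
distance $b_0$, whereas that of $M$ does.

\medskip\noindent(iv) \emph{$\B_2^=$ and $\B_1^<$.} Here
$(D,H)\cong(D',H')$ and $c'=2c$. After deleting $2D\oplus2c\Z$, the least
remaining norms are $|v_0|^2+c^2$ and $|v_0|^2$.

\medskip
In the last two comparisons we shall have $|v_1'|=|v_2'|$. Then
$v_1'+v_2'$ and $v_1'-v_2'$ form an orthogonal basis of $H'$, with norms
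$Y\le Z$. In this basis $2D'$ consists of the $(i,j)$ with $i+j$ even. Put
$X=Y+Z=4|v_1'|^2$. By (\ref{range}), all norms up to $X+c^2$ are visible.

\medskip\noindent(v) \emph{$\B_1^=$ and $\B_1^<$.} As in (ii),
$|v_1'|=|v_2'|$ and $H\cong2D'$, but now $c'=2c$. The norms are
$i^2Y+j^2Z+n^2c^2$, with $i+j$ even for $T$ and $n$ even for $T'$. Delete
the common triples. The least remaining norms are $c^2$ and $Y$, so $Y=c^2$.
The remaining triples with $j$ even now match under the exchange of $i$ and
$n$. Among those with $j$ odd the least norms are $Z+2c^2$ and $Z$, which
differ.

\medskip\noindent(vi) \emph{$\B_2^=$ and $\B_2^<$.} Here
$(D,H)\cong(D_1',2D')$ and $c'=2c$. The shortest glides at distances $b_0$
and $3b_0$ have equal lengths in $M$, so $|v_1'|=|v_2'|$. The norms are
\begin{align*}
T:&\quad i^2Y+j^2Z+n^2c^2, && i-j\equiv2n\pmod 4,\\
T':&\quad i^2Y+j^2Z+4n^2c^2, && i+j+n\ \text{even}.
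\end{align*}
Their least nonzero values are $\min(X,4c^2,4Y+c^2,16Y)$ and
$\min(X,4Y,Y+4c^2,16c^2)$. These must agree, so the common value is
$\min(X,4c^2)$, and it is at most $4Y$.

If $4c^2<X$, then $Y=c^2$, and the vectors with $j=0$ have the same norms in
both lattices. Among the other vectors, the norm $X$ occurs once in $T$ and
twice in $T'$.

If $4c^2\ge X$, the least norm is $X$, and it occurs at least twice in $T'$.
This forces $4c^2=X$. Then $X$ occurs exactly twice in $T$, which forces
$4Y>X$. Now $T$ has the two vectors $(1,-1,\pm1)$ of norm $X+c^2=5X/4$. In
$T'$ only $(2,0,0)$ can have this norm, because $Y+4c^2$, $16c^2$, $4Z$,
$9Y+Z$ and $16Y$ all exceed it. In both cases the lists differ.

\subsection*{Classes $\B_3$ and $\B_4$}

Here $\Gamma$ is generated by $T=2p\Z\oplus2q\Z\oplus2r\Z$ and
\[
\alpha(x,y,z)=(x+p,-y,z),\qquad\beta(x,y,z)=(-x,y+\epsilon q,z+r),
\]
with $\epsilon=0$ for $\B_3$ and $\epsilon=1$ for $\B_4$. We must recover
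$(p,q,r,\epsilon)$. The primitive half-turns have length $r$, and the glides
form two families.

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
family & mirror spacing & glide vectors & shortest on each mirror\\ \hline
$T\alpha$ & $q$ & $(\text{odd}\cdot p,\ \text{even}\cdot r)$ & $p$, once\\
$T\beta$, $\epsilon=0$ & $p$ & $(\text{even}\cdot q,\ \text{odd}\cdot r)$ & $r$, once\\
$T\beta$, $\epsilon=1$ & $p$ & $(\text{odd}\cdot q,\ \text{odd}\cdot r)$ &
$\sqrt{q^2+r^2}$, twice\\ \hline
\end{tabular}
\end{center}

By (O1), $r$ is known, the shortest glides on the nearest mirror of each
family are visible, and some family has a glide of length at most $2\mu$. By
(O2) applied to the $z$- and $y$-axes, $r\le2\mu$, and $q\le2\mu$ if
$\epsilon=0$. It follows that $m=\min(p,q)\le2\mu<R$. By (O4) the
translations give $m$, tell whether $n=\max(p,q)$ is less than $R$, and give
$n$ if it is. In particular we know which of $m,n,r$ coincide.

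Let $N(\tau)$ count the primitive glides of length $r$ with $b<\tau$, plus
half of those with $b=\tau$. A family with one such glide per mirror and
spacing $t$ contributes exactly $j$ to $N(jt/2)$, for every positive integer
$j$.

We first find $\epsilon$ and decide whether $p=m$. Primitive glides along a
coordinate direction have length $p$ or, if $\epsilon=0$, length $r$. All
other primitive glides are longer than both $m$ and $r$. Thus, when
$r\ne m$, we have $p=m$ exactly if $m$ is a primitive glide length. When
$p\ne r$, we have $\epsilon=0$ exactly if $r$ is one. Two situations remain.

\medskip\noindent(i) \emph{$p=r\ge q=m$.} Choose $j$ with $r\le jm<2r$. Then
$N(jm/2)$ equals $j$ if $\epsilon=1$, and is at least $j+1$ if $\epsilon=0$.
The glides counted are visible. Indeed, (O2) for the $xz$-plane gives
$\pi\mu^2\ge pr=r^2$, so $d_g^2<5r^2<16\mu^2$.

\medskip\noindent(ii) \emph{$r=m<n$.} The case $\epsilon=1$, $p=n$ is the
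only one with no glide of length $r$. The case $\epsilon=0$, $p=m$ has
$n=q<R$ and $N(n/2)\ge2$, all the glides counted being visible. Every other
case has $N(n/2)\le1$.

We are left with $\epsilon=0$, $p=n$ and with $\epsilon=1$, $p=m$. In both,
the glides of length $r$ belong to a single family, with vectors
$(\text{odd}\cdot r,\text{even}\cdot r)$ up to order. They reveal the
distances of its mirrors, so this whole family can be deleted from the list.
The other family has spacing $r$. It has two nearest mirrors if their
distance is $r/2$, and one otherwise. We can therefore count its shortest
glides per mirror, and this number is $1+\epsilon$.

\medskip
It remains to find $n$ when $n\ge R$. Then either $p=n$, or $q=n$ and
$\epsilon=1$. In both cases one family has all its lengths greater than
$2\mu$. The other has shortest length at most $2\mu$, and its vectors depend
only on $m$, $r$ and $\epsilon$, so it can be deleted as in (ii). The least
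remaining glide length is $n$ if $p=n$, and $\sqrt{n^2+r^2}$ if $q=n$. This
determines $n$ and completes the proof of Theorem~2.

\end{document}
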